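\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\newcommand{\mK}{\Bbbk}
\newcommand{\q}{\mathfrak q}
\newcommand{\g}{\mathfrak g}
\newcommand{\wq}{\widehat{\mathfrak q}}
\newcommand{\wg}{\widehat{\mathfrak g}}
\newcommand{\mW}{\mathbb W}
\newcommand{\mP}{\mathbb P}
\newcommand{\gS}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\cz}{\mathcal Z}
\newcommand{\gZ}{\EuScript Z}
\newcommand{\eL}{\EuScript L}
\newcommand{\ec}{\EuScript C}
\newcommand{\ca}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\dif}{\mathrm d}
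\newcommand{\hT}{\textup{\textsf{(T)}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Span}{span}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\vskip1ex

\title[Gaudin algebras via a rational curve]{The bi-Hamiltonian description of Gaudin algebras via a rational curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\q$ be a finite-dimensional Lie algebra, $p$ a monic polynomial of degree $n\ge2$, and $l\ne0$ a
polynomial of degree at most $1$. The Poisson centres attached to the Lie algebras $\q[t]/(p+al)$ generate
a Poisson-commutative algebra $\gZ$. Under suitable hypotheses on $\q$, Yakimova computed $\trdeg\gZ$,
showed that $\gZ$ is free and maximal, and described it in terms of the loop algebra of $\q$ and of Gaudin
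subalgebras. We give a short proof of these results under the same hypotheses. The divisors of degree
$n-1$ of the polynomials $p+al$ sweep out a curve $X$ of arithmetic genus $0$, and generators of $\gZ$ are
obtained by evaluating the invariants of $\q$ along $X$. The comparison with the loop algebra becomes one
congruence for the Bezoutian of $p$ and $l$, and the dimension counts become the Riemann--Roch formula on
$X$. Freeness turns out to hold without the {\sl codim}--$2$ property.
\end{abstract}
\maketitle

\section*{Introduction}

We work over an algebraically closed field $\mK$ of characteristic zero. Let $\q$ be a finite-dimensional
Lie algebra and $\cz(\q)=\gS(\q)^{\q}$ its algebra of symmetric invariants. Write $m=\ind\q$ for the least
dimension of a stabiliser $\q_\gamma$, $\gamma\in\q^*$. The points where this minimum is attained are
{\it regular}, and the others form the closed cone $\q^*_{\sf sing}$. If this cone has codimension at least
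$c$, then $\q$ has the {\sl codim}--$c$ property. Put
\[
\bb(\q)=\tfrac12(\dim\q+m),\qquad \bb(\q,n)=(n-1)\bb(\q)+m=\tfrac{n-1}{2}\dim\q+\tfrac{n+1}{2}m .
\]

Let $P\subset\mK[t]$ be the space of polynomials of degree less than $n$, and set $\mW=\q\otimes P$. Every
monic $f$ of degree $n$ turns $\mW$ into a Lie algebra $\mW_f=\q[t]/(f)$. This gives a Poisson bracket
$\{\,,\}_f$ on $\gS(\mW)$ with centre $\cz_f$, and a projection $\psi_f\colon\gS(\q[t])\to\gS(\mW)$. The
action of $\q=\q{\cdot}1$ on $\mW$ is the same for all $f$. Now fix a monic $p$ of degree $n\ge2$ and a
nonzero $l$ with $\deg l\le1$. The brackets coming from the pencil $\eL=\{p+al\mid a\in\mK\}$ are
compatible, and the Lenard--Magri scheme produces the algebra
\[
\gZ=\gZ(p,p+l)=\mathsf{alg}\langle\cz_f\mid f\in\eL\rangle\subset\gS(\mW)^{\q}.
\]
Another source of Poisson-commutative algebras is the loop algebra of $\q$. It provides
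$\gZ(\wq,t)=\gS(t\q[t])^{\q[t^{-1}]}$ and a limit $\gZ_{\lim}\subset\gS(\q[t])$ of this algebra, see
Section~\ref{s-loop}. The two sources can be compared under the following condition from \cite{PY20},
which every reductive Lie algebra satisfies. An open set is {\it big} if its complement has codimension
at least $2$.
\begin{itemize}
\item[\hT] $\cz(\q)=\mK[F_1,\dots,F_m]$, where $F_i$ is homogeneous of degree $d_i$, and the open set
$\Omega\subset\q^*$ on which $\dif F_1,\dots,\dif F_m$ are linearly independent is big.
\end{itemize}

Our aim is a new proof of the main result of Yakimova's paper \cite{Y}, which consists of the
following assertions (Theorems 3.7, 4.12, 4.15, 6.1, 6.2, 6.4, 6.5(i), Proposition~5.4 and Section~6.1
there).
\begin{itemize}
\item[$\diamond$] Under \hT, one has $\psi_p(\gZ(\wq,t))=\gZ(p,p+t)$ if $p(0)\ne0$, and
$\psi_p(\gZ_{\lim})=\gZ(p,p+1)$ for all $p$; see Theorem~\ref{t-loop}.
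\item[$\diamond$] The equality $\trdeg\cz(\q)=m$ and the {\sl codim}--$2$ property imply
$\trdeg\gZ=\bb(\q,n)$; see Theorem~\ref{t-trdeg}.
\item[$\diamond$] Under \hT\ and the {\sl codim}--$2$ property, $\gZ$ is freely generated by $\bb(\q,n)$
linear combinations of polarisations of the $F_i$. The {\sl codim}--$3$ property makes it a maximal
Poisson-commutative subalgebra of $\gS(\mW)^\q$; see Theorem~\ref{t-free}.
\item[$\diamond$] For quadratic $\q$, the algebra $\gZ$ contains Gaudin Hamiltonians. For semisimple $\q$
and coprime $p,l$, it is the associated graded algebra of a Gaudin subalgebra; see Theorem~\ref{t-G}.
\end{itemize}

In \cite{Y}, the transcendence degree comes from the theory of pencils of skew-symmetric forms, after the
singular bracket of the pencil has been analysed by contractions. The comparison with the loop algebra is
indirect. Two spaces of polarisations are bounded from below in dimension and shown to commute with one
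quadratic element. The centraliser of that element among the polarisations of the determinant on
$\mathfrak{sl}_d$ is bounded from above by a computation of Poisson brackets, and the resulting equality
is transferred to other Lie algebras. Freeness and maximality rest on the same bound.

We need none of these steps. The polynomials $f/(t-\alpha)$, where $f\in\eL$ and $f(\alpha)=0$, sweep out
a curve $X\subset\mP(P)$. Under \hT, the algebra $\gZ$ is generated by the copies of the $F_i$ in
$\gS(\q r)$ with $[r]\in X$. If $p$ and $l$ are coprime, then $u\mapsto l/(1-ut)\bmod p$ parametrises $X$.
Since $t/(1-ut)$ and $1/(1-ut)$ are the generating series that produce $\gZ(\wq,t)$ and $\gZ_{\lim}$, the
first assertion follows. The second and the third come from the fact that $X$ has arithmetic genus $0$.
This also covers the case where $p$ and $l$ have a common root, and it shows that $\gZ$ is free under
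\hT\ alone.

Several ingredients have a history. The restriction of $\xi\in\mW^*$ to $X$ is a polynomial Lax matrix.
Compatible brackets on such matrices go back to Reyman and Semenov-Tian-Shansky \cite{RS}. Closest to our
point of view is \cite[Sect.~2.2]{FM}, where Falqui and Musso apply one such pencil to the Gaudin model
and express Casimir functions as values of spectral invariants at the roots of a polynomial. The pencil
through $t^n$ and $t^n-1$ was related to Gaudin subalgebras in \cite{PY21}. For semisimple Lie algebras,
generating series and the freeness of Gaudin subalgebras can be found in \cite[Sect.~2]{CFR}, and their
maximality and their limits along nodal curves in \cite{HKRW}. The map $h$ of Section~\ref{s-bundles} is a
Hitchin map, and the use of vector bundles there follows the pattern of \cite{Hi,Be}. Moving $X$ away from
$\q^*_{\sf sing}$ imitates what is done with a line in the argument shift method \cite{Bo,PY08}.

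Sections~\ref{s-prelim}--\ref{s-bundles} use only textbook algebra and algebraic geometry; the known lemmas
that we need are credited and proved. Section~\ref{s-G} quotes classical properties of semisimple Lie
algebras and the Feigin--Frenkel theorem, on which the definition of a Gaudin subalgebra rests.

\section{Preliminaries on symmetric invariants}\label{s-prelim}

Elements of $\gS(\q)$ are viewed as functions on $\q^*$. The stabiliser $\q_\gamma$ is the kernel of the
form $\hat\gamma=\gamma([\,,])$, and $\{F,G\}(\gamma)=\hat\gamma(\dif_\gamma F,\dif_\gamma G)$. For regular
$\gamma$, the maximal isotropic subspaces of $\hat\gamma$ have dimension $\bb(\q)$. If
$\ca\subset\gS(\q)$ is a subalgebra, then $\dif_\gamma\ca=\{\dif_\gamma F\mid F\in\ca\}$ has dimension at
most $\trdeg\ca$, with equality for generic $\gamma$. Since $\dif_\gamma\cz(\q)\subset\q_\gamma$, we have
$\trdeg\cz(\q)\le\ind\q$. All this applies to $\mW_f$ as well.

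The next lemma is \cite[Thm~1.1]{PPY}. We follow the induction used there and finish it with Euler's
identity.

\begin{lm}\label{l-closed}
Let $H_1,\dots,H_s$ be homogeneous polynomials on a vector space whose differentials are linearly
independent on a big open set. Then every polynomial $G$ that is algebraic over $\ca=\mK[H_1,\dots,H_s]$
belongs to $\ca$.
\end{lm}
\begin{proof}
Put $\omega=\dif H_1\wedge\dots\wedge\dif H_s$. A polynomial $G$ is algebraic over $\ca$ if and only if
$\dif G\wedge\omega=0$. We may therefore take $G$ homogeneous of degree $e>0$ and use induction on $e$.
Write $\dif G=\sum G_i\,\dif H_i$. The $G_i$ are regular on a big open set, so they are polynomials,
homogeneous of degree less than $e$. From $\sum\dif G_i\wedge\dif H_i=0$ we get $\dif G_i\wedge\omega=0$,
whence $G_i\in\ca$. Finally, $eG=\sum(\deg H_i)G_iH_i\in\ca$.
\end{proof}

\begin{lm}\label{l-reg}
Under \hT, every regular point of $\q^*$ lies in $\Omega$.
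\end{lm}
\begin{proof}
Over the regular set the stabilisers form a vector bundle of rank $m$, and
$\dif F_1\wedge\dots\wedge\dif F_m$ is a nonzero section of its determinant. The zero set of this section
is empty or a divisor. The latter is impossible, because $\Omega$ is big.
\end{proof}

\section{Poisson centres of the quotients $\q[t]/(f)$}\label{s-centres}

In this section $f$ is any monic polynomial of degree $n\ge1$. For $F\in\gS(\q)$ and $r\in\mK[t]$, let
$F[r]\in\gS(\q[t])$ be the image of $F$ under the substitution $x\mapsto xr$, $x\in\q$. If
$r=\sum c_kt^k\in P$, then $F[r]\in\gS(\mW)$ is a polynomial in the $c_k$, whose coefficients are the
{\it polarisations} of $F$. We regard $\xi\in\mW^*$ as a linear map $P\to\q^*$. Then
\begin{equation}\label{e-Fr}
F[r](\xi)=F(\xi(r)),\qquad \dif_\xi F[r]=\dif_{\xi(r)}F\otimes r\qquad(r\in P).
\end{equation}
For $r\ne0$, the linear map $\xi\mapsto\xi(r)$ is onto $\q^*$.

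We also let $r$ be a polynomial or a Laurent series in an auxiliary variable; then so is $F[r]$. For such a
vector-valued series $G$, write $\langle G\rangle$ for the span of its coefficients. A linear form vanishes
on $\langle G\rangle$ exactly when it sends $G$ to the zero series. Hence $\langle G\rangle$ is not
affected by a nonzero scalar series factor or by an invertible change of the variable. If $G$ is an
expansion of a rational function, then $\langle G\rangle$ is the span of the values of this function on any
infinite set.

\begin{lm}[cf.\ \cite{RT}]\label{l-ind}
{\sf (i)} If $f(\alpha)=0$ and $F\in\cz(\q)$, then $F[f/(t-\alpha)]\in\cz_f$. \
{\sf (ii)} $\ind\mW_f=nm$.
\end{lm}
\begin{proof}
{\sf (i)} For $r=f/(t-\alpha)$ we have $tr\equiv\alpha r\pmod f$. Thus
$\{xt^k,F[r]\}_f=\alpha^k\{x,F\}[r]=0$.

{\sf (ii)} If $f$ is square-free, then $\mW_f\cong\q^{\oplus n}$. By semicontinuity, $\ind\mW_f\ge nm$ for
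all $f$. Let $\varepsilon\in P^*$ take the coefficient of $t^{n-1}$. The form $\varepsilon(rs\bmod f)$ on
$P$ is non-degenerate, so the stabiliser of $\gamma\otimes\varepsilon$ is $\q_\gamma\otimes P$. For
regular $\gamma$, it has dimension $nm$.
\end{proof}

To deal with multiple roots, set
\[
\delta_f(\lambda)=\frac{f(t)-f(\lambda)}{t-\lambda}\in P[\lambda],\qquad
F^f=\text{the remainder of }F[\delta_f(\lambda)]\text{ modulo }f(\lambda).
\]
The coefficients of $\delta_f(\lambda)$ have degrees $0,\dots,n-1$ in $t$, so they form a basis of $P$. The
$n$ coefficients of $F^f\in\gS(\mW)[\lambda]$ depend polynomially on $f$. Evaluating at the roots of $f$,
we see that
\begin{equation}\label{e-sqfree}
\langle F^f\rangle=\Span\{F[f/(t-\alpha)]\mid f(\alpha)=0\}\quad\text{if $f$ is square-free.}
\end{equation}
The following is a uniform version of the known description of the invariants of Takiff algebras
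\cite{RT,AP,PY20}. The idea of using Lemma~\ref{l-closed} for it is taken from \cite{PY20}.

\begin{prop}\label{p-centre}
Under \hT, the $nm$ coefficients of $F_1^f,\dots,F_m^f$ freely generate $\cz_f$.
\end{prop}
\begin{proof}
These coefficients are homogeneous. They lie in $\cz_f$ if $f$ is square-free, by \eqref{e-sqfree} and
Lemma~\ref{l-ind}{\sf (i)}. This is a closed condition on $f$, so it always holds.

Put $R=\mK[\lambda]/(f(\lambda))$. The map $\xi\mapsto\xi(\delta_f(\lambda))$ is an isomorphism
$\mW^*\to\q^*\otimes R$. By \eqref{e-Fr}, it turns our $nm$ functions into the coordinates of
\[
(F_1,\dots,F_m)\colon\ \q^*\otimes R\longrightarrow R^m .
\]
The differential of this map at $\xi$ is $R$-linear. Modulo a maximal ideal $(\lambda-\alpha)$, it is the
Jacobian matrix of $F_1,\dots,F_m$ at $\xi(f/(t-\alpha))$. By Nakayama's lemma, the differential is
surjective if $\xi(f/(t-\alpha))\in\Omega$ for all roots $\alpha$, and such $\xi$ form a big open set.
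Since $\trdeg\cz_f\le\ind\mW_f=nm$, Lemma~\ref{l-closed} completes the proof.
\end{proof}

\begin{lm}[cf.\ {\cite[Prop.~1.1]{MY}}]\label{l-bound}
If $\ca\subset\gS(\mW)^\q$ is a subalgebra with $\{\ca,\ca\}_f=0$, then $\trdeg\ca\le\bb(\q,n)$.
\end{lm}
\begin{proof}
Take a generic $\xi\in\mW_f^*$ and put $D=\dif_\xi\ca$. With respect to $\hat\xi$, the space $D$ is
isotropic and orthogonal to $\q$. In particular, $D\cap\q\subset\q_{\xi(1)}$ has dimension at most $m$.
Let $\mathfrak a\subset\q$ be an isotropic subspace of dimension $\bb(\q)$. Then $D+\mathfrak a$ is
isotropic, and
\begin{equation}\label{e-iso}
\dim D+\bb(\q)-m\le\dim(D+\mathfrak a)\le\bb(\mW_f)=n\bb(\q).\qedhere
\end{equation}
\end{proof}

\section{The pencil and its curve}\label{s-pencil}

We return to the pencil $\eL=\{p+al\}$. Almost all its members are square-free. Indeed, a multiple root
$\alpha$ of $p+al$ is a root of the nonzero polynomial $p'l-pl'$, and it determines $a$, because
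$l(\alpha)$ and $l'(\alpha)$ are not both zero. The next lemma combines the compatibility observed in
\cite{Y} with the usual Lenard--Magri argument.

\begin{lm}\label{l-comm}
We have $\{\gZ,\gZ\}_f=0$ for all $f\in\eL$.
\end{lm}
\begin{proof}
Write a polynomial of degree at most $2n-2$ as $sp+r$ with $r\in P$. Then $\deg s\le n-2$, so its remainder
modulo $p+al$ is $r-asl$. Hence, for $\xi\in\mW^*$, the form $\pi_a=\xi([\,,]_{p+al})$ is an affine
function of $a$. If $a\ne b$, then $\ker\pi_a$ and $\ker\pi_b$ are orthogonal for $\pi_a$ and $\pi_b$, and
so for every $\pi_c$. For fixed $a$ and generic $\xi$, Lemma~\ref{l-ind}{\sf (ii)} shows that
$\dim\ker\pi_b=nm$ for all $b$ near $a$, so the orthogonality persists at $b=a$. It remains to recall that
$\dif_\xi\cz_{p+al}\subset\ker\pi_a$.
\end{proof}

Let $X\subset\mP(P)$ be the closure of $\{[f/(t-\alpha)]\mid f\in\eL,\ f(\alpha)=0\}$, with the reduced
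structure. For a homogeneous $F\in\gS(\q)$, put
\[
V_F=\Span\{F[r]\mid [r]\in X\}\subset\gS(\mW).
\]
Any dense subset of $X$ yields the same span. The elements of $V_F$ are linear combinations of
polarisations of $F$.

\begin{prop}\label{p-gen}
For every homogeneous $F\in\cz(\q)$, we have $V_F\subset\gZ$. Under \hT, the spaces
$V_{F_1},\dots,V_{F_m}$ generate $\gZ$.
\end{prop}
\begin{proof}
The first claim follows from Lemma~\ref{l-ind}{\sf (i)}. By \eqref{e-sqfree}, the inclusion
$\langle F_i^f\rangle\subset V_{F_i}$ holds for square-free $f\in\eL$. Being a closed condition, it holds
for all $f\in\eL$. Now apply Proposition~\ref{p-centre}.
\end{proof}

Our main tool is the {\it Bezoutian} of $p$ and $l$,
\[
B(\lambda)=\frac{p(t)l(\lambda)-p(\lambda)l(t)}{t-\lambda}\in P[\lambda].
\]
If $l(\alpha)\ne0$, then $B(\alpha)=l(\alpha)f/(t-\alpha)$, where $f$ is the unique member of $\eL$
vanishing at $\alpha$. If $p$ and $l$ are coprime, then no member of $\eL$ vanishes at a root of $l$.
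Therefore
\begin{equation}\label{e-span}
\langle F[B(\lambda)]\rangle\subset V_F,\quad\text{with equality if $p$ and $l$ are coprime.}
\end{equation}
Reducing the definition of $B$ modulo $p(t)$, we obtain
\begin{equation}\label{e-key}
\frac{l(t)}{\lambda-t}\equiv\frac{B(\lambda)}{p(\lambda)}\pmod{p(t)} .
\end{equation}

\section{Comparison with the loop algebra}\label{s-loop}

In the definition $\gZ(\wq,t)=\gS(t\q[t])^{\q[t^{-1}]}$, the space $t\q[t]$ stands for the
$\q[t^{-1}]$-module $\q[t,t^{-1}]/\q[t^{-1}]$. The substitution $t\mapsto t+1$ takes $\gZ(\wq,t)$ to a
subalgebra $\gZ(\wq,t+1)\subset\gS(\q[t])$. The components of lowest $t$-degree of its elements generate the
algebra $\gZ_{\lim}=\lim_{\epsilon\to0}\gZ(\wq,\epsilon t+1)$, denoted by $\gZ v$ in \cite{Y}. Below,
fractions are expanded as power series in $u$ or $v$.

\begin{lm}\label{l-series}
Under \hT, the coefficients of the series $F_i[t/(1-ut)]$ freely generate $\gZ(\wq,t)$, and those of the
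series $F_i[1/(1-ut)]$ freely generate $\gZ_{\lim}$.
\end{lm}
\begin{proof}
Put $s=t^{-1}$. Multiplication by $s^k$ identifies the submodule $\q t\oplus\dots\oplus\q t^k$ with the
$\q[s]$-module $\q[s]/(s^k)$. It takes $t/(1-ut)\bmod u^k$ to $\delta_{s^k}(u)$. The first claim is thus
Proposition~\ref{p-centre} for the polynomials $s^k$, $k\ge1$.

Let $F_{i,k}$ be the coefficient of $u^k$ in $F_i[1/(1-ut)]$. It has $t$-degree $k$. The isomorphism
$xt^j\mapsto xt^{j+1}$ and the first claim show that the $F_{i,k}$ are algebraically independent. For
$u=v/(1+v)$, we have
\[
\frac{t+1}{1-u(t+1)}=(1+v)\,\frac{1+t}{1-vt}.
\]
Hence $\gZ(\wq,t+1)$ is generated by the coefficients $G_{i,k}$ of $v^k$ in $F_i[(1+t)/(1-vt)]$. Since
$(1+t)/(1-vt)=\sum_jv^j(t^j+t^{j+1})$, the element $G_{i,k}$ equals $F_{i,k}$ plus terms of higher
$t$-degree. By the independence of the $F_{i,k}$, the lowest component of any polynomial in the $G_{i,k}$
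is a polynomial in the $F_{i,k}$.
\end{proof}

\begin{thm}\label{t-loop}
Assume \hT. Then $\psi_p(\gZ(\wq,t))=\gZ(p,p+t)$ if $p(0)\ne0$, and $\psi_p(\gZ_{\lim})=\gZ(p,p+1)$ for
every $p$.
\end{thm}
\begin{proof}
Take $l=t$ in the first case and $l=1$ in the second, so that $p$ and $l$ are coprime. With
$\lambda=u^{-1}$, congruence \eqref{e-key} gives an equality of Laurent series in $u$,
\[
\psi_p\Bigl(F_i\Bigl[\frac{l}{1-ut}\Bigr]\Bigr)=\Bigl(\frac{\lambda}{p(\lambda)}\Bigr)^{d_i}F_i[B(\lambda)].
\]
By Lemma~\ref{l-series}, the coefficients on the left generate the image in question. By \eqref{e-span},
those on the right span $V_{F_i}$, and these spaces generate $\gZ(p,p+l)$ by Proposition~\ref{p-gen}.
\end{proof}

\section{Vector bundles on the curve and their applications}\label{s-bundles}

Here $p$ and $l$ may have a common root. The degree of a vector bundle on $X$ is the sum of its degrees on
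the irreducible components, and ``almost all'' means all but finitely many.

\begin{lm}\label{l-RR}
The variety $X$ is a curve of degree $n-1$, and $H^0(\cO_X(1))=P^*$. If a vector bundle $\cE$ on $X$ is
generated by its global sections at almost all points, then
\[
H^1(\cE)=0\quad\text{and}\quad\dim H^0(\cE)=\deg\cE+\rk\cE .
\]
\end{lm}
\begin{proof}
For a square-free $f\in\eL$, the polynomials $f/(t-\alpha)$ form a basis of $P$. Thus $X$ lies in no
hyperplane. If $p$ and $l$ are coprime, then $X$ is parametrised by $B(\lambda)$, which has degree at most
$n-1$ in $\lambda$. Hence $X$ is a rational normal curve of degree $n-1$.

Otherwise we may assume that $l=t-c$ and $p=lg$. Then $f=l(g+a)$, and the quotients $f/(t-\alpha)$ are the
polynomials $g+a$ and $l\delta_g(\alpha)$ with $a,\alpha\in\mK$. The first family sweeps out a line. The
second sweeps out a rational normal curve of degree $n-2$ (a point, if $n=2$) in the hyperplane of
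multiples of $l$. The line meets this hyperplane transversally at $[g-g(c)]=[l\delta_g(c)]$.

So $X$ is either $\mP^1$ or two copies of $\mP^1$ joined at one node. In both cases
$\chi(\cE)=\deg\cE+\rk\cE$ for every vector bundle: in the second, add the Riemann--Roch formulas for the
two components and subtract $\rk\cE$ for the node. In particular, $H^1(\cO_X)=0$. On a curve, $H^1$ is
right exact and vanishes on sheaves with finite support. Hence $H^1(\cE)=0$ whenever some map
$\cO_X^{\,k}\to\cE$ is onto at almost all points. Finally, $P^*$ embeds into $H^0(\cO_X(1))$, and both
spaces have dimension $n$.
\end{proof}

Consequently, $\mW^*=H^0(\q^*\otimes\cO_X(1))$. Let $S\subsetneq\q^*$ be a closed cone. For a generic
$\xi$, we have $\xi(r)\notin S$ for almost all $[r]\in X$, as it suffices to require this at one point of
each component. Say that $\xi$ {\it avoids} $S$ if $\xi(r)\notin S$ for all $[r]\in X$. The pairs
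$(\xi,[r])$ with $\xi(r)\in S$ form a closed subset of $\mW^*\times X$, whose fibres over $X$ have the same
codimension as $S$. Projecting to $\mW^*$, we conclude:
\begin{itemize}
\item[$(*)$] the set of $\xi$ avoiding $S$ is open; it is non-empty if $\operatorname{codim}S\ge2$ and big
if $\operatorname{codim}S\ge3$.
\end{itemize}
Each $\xi\in\mW^*$ defines a map of vector bundles
\[
\beta_\xi\colon\q\otimes\cO_X\to\q^*\otimes\cO_X(1),\qquad x\mapsto\xi(r)([x,\,\cdot\,])\ \text{ at }[r].
\]
At $[r]$, its kernel is $\q_{\xi(r)}$ and its image is the annihilator of $\q_{\xi(r)}$.

\begin{thm}\label{t-trdeg}
If $\trdeg\cz(\q)=m$ and $\q$ has the {\sl codim}--$2$ property, then $\trdeg\gZ=\bb(\q,n)$.
\end{thm}
\begin{proof}
Lemmas~\ref{l-bound} and \ref{l-comm} give $\trdeg\gZ\le\bb(\q,n)$. Let $\xi\in\mW^*$ be generic. Then
$\xi$ avoids $\q^*_{\sf sing}$ by $(*)$, and $\dif_{\xi(r)}\cz(\q)=\q_{\xi(r)}$ for almost all $[r]\in X$.

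The map $\beta_\xi$ has constant rank $\dim\q-m$, so its image $\cE$ is a globally generated subbundle. The
forms $\xi(r)([\,,])$ induce a non-degenerate $\cO_X(1)$-valued pairing on
$(\q\otimes\cO_X)/\ker\beta_\xi\cong\cE$. Thus $\cE\cong\cE^*(1)$ and $2\deg\cE=(n-1)\rk\cE$. By
Lemma~\ref{l-RR},
\[
\dim H^0(\cE)=\tfrac{n+1}{2}(\dim\q-m).
\]
Suppose that $\eta\in\mW^*$ annihilates $\dif_\xi\gZ$. By Proposition~\ref{p-gen} and \eqref{e-Fr},
$\eta(r)$ annihilates $\q_{\xi(r)}$ for almost all $[r]\in X$. This means that $\eta\in H^0(\cE)$. Hence
\[
\trdeg\gZ\ge\dim\dif_\xi\gZ\ge n\dim\q-\tfrac{n+1}{2}(\dim\q-m)=\bb(\q,n).\qedhere
\]
\end{proof}

\begin{thm}\label{t-free}
Assume \hT.
\begin{itemize}
\item[{\sf (i)}] We have $\dim V_{F_i}=d_i(n-1)+1$, and bases of $V_{F_1},\dots,V_{F_m}$ together
generate $\gZ$ freely. If $\q$ has the {\sl codim}--$2$ property, then there are $\bb(\q,n)$ generators.
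\item[{\sf (ii)}] If $\q$ has the {\sl codim}--$3$ property, then $\gZ$ is maximal among the subalgebras of
$\gS(\mW)^\q$ that are commutative for $\{\,,\}_p$.
\end{itemize}
\end{thm}
\begin{proof}
Consider the polynomial map
\[
h=(h_1,\dots,h_m)\colon\mW^*\to\bigoplus_{i=1}^mH^0(\cO_X(d_i)),\qquad h_i(\xi)=(F_i\circ\xi)|_X .
\]
The space $H^0(\cO_X(d_i))$ has dimension $d_i(n-1)+1$, and its dual is spanned by evaluations at points.
By \eqref{e-Fr}, the coordinates of $h_i$ span $V_{F_i}$. Thus the coordinates of $h$ generate $\gZ$.

We claim that $\dif_\xi h$ is surjective if $\xi$ avoids $\q^*\setminus\Omega$ and $\xi(r)$ is regular for
almost all $[r]\in X$. By the first condition, the differentials $\dif_{\xi(r)}F_i$ define an exact
sequence of vector bundles
\[
0\to\cN\to\q^*\otimes\cO_X(1)\to\bigoplus_{i=1}^m\cO_X(d_i)\to0,
\]
and $\dif_\xi h$ is the map induced on global sections. Since $\dif_\gamma F_i\in\q_\gamma$, the image of
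$\beta_\xi$ lies in $\cN$. Comparing ranks, we see that it fills $\cN$ wherever $\xi(r)$ is regular. Hence
$H^1(\cN)=0$ by Lemma~\ref{l-RR}, and the claim follows.

{\sf (i)} By $(*)$, the claim applies to a generic $\xi$. Therefore the coordinates of $h$ are
algebraically independent. The last assertion now follows from Theorem~\ref{t-trdeg}.

{\sf (ii)} By Lemma~\ref{l-reg}, the claim applies to all $\xi$ avoiding $\q^*_{\sf sing}$, and they form a
big open set by $(*)$. A Poisson-commutative algebra $\ca$ with $\gZ\subset\ca\subset\gS(\mW)^\q$ is
algebraic over $\gZ$ by Lemma~\ref{l-bound} and Theorem~\ref{t-trdeg}. Lemma~\ref{l-closed} gives
$\ca=\gZ$.
\end{proof}

\section{Gaudin models and Gaudin subalgebras}\label{s-G}

The algebra $\gZ$ depends only on $\eL$, so we may take $p=\prod_j(t-a_j)$ to be square-free. After
rescaling $l$ and shifting $t$, we have $l=1$ or $l=t$. Identify $\mW_p$ with $\q^{\oplus n}$ by
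$xr\mapsto\sum_jr(a_j)x^{(j)}$, where $x^{(j)}$ is $x$ placed in the $j$-th summand. Put
\[
z_j=a_j\ \text{ if }\ l=1,\qquad z_j=a_j^{-1}\ \text{ if }\ l=t.
\]
If $p$ and $l$ have a common root, then one $z_j$ equals $\infty$, and this index is omitted from the sums
below. For a homogeneous $F\in\gS(\q)$, let $F_{\vec z}(u)$ be the image of $F$ under
$x\mapsto\sum_jx^{(j)}/(u-z_j)$. By \eqref{e-key}, the value of $B(\lambda)$ at $t=a_j$ is
$p(\lambda)l(a_j)/(\lambda-a_j)$. Up to a factor independent of $j$, this is $1/(u-z_j)$, where
$u=\lambda$ if $l=1$ and $u=\lambda^{-1}$ if $l=t$. Hence
\begin{equation}\label{e-Lax}
\text{the Laurent coefficients of $F_{\vec z}(u)$ at any one point span }\langle F[B(\lambda)]\rangle .
\end{equation}

Call $\q$ {\it quadratic} if it carries a non-degenerate invariant symmetric form. For an orthonormal basis
$\{x_i\}$, the {\it Gaudin Hamiltonians} are
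\[
\cH_k=\sum_{j\ne k}\frac{\sum_ix_i^{(k)}x_i^{(j)}}{z_k-z_j}\qquad(z_k\ne\infty).
\]

A semisimple Lie algebra $\g$ satisfies \hT\ and has the {\sl codim}--$3$ property, see \cite{Ko,PY08}. By
the theorem of Feigin and Frenkel \cite{FF}, there is a commutative subalgebra
$\mathfrak z\subset\U(t\g[t])^{\g}$ with $\gr\mathfrak z=\gZ(\wg,t)$. Suppose that all $z_j$ are finite and
choose $w\in\mK\setminus\{z_1,\dots,z_n\}$; in \cite{Y}, $w=0$. The {\it Gaudin subalgebra}
$\ec(\vec z)\subset\U(\g^{\oplus n})^{\g}$ of \cite{FFR} is the image of $\mathfrak z$ under the
homomorphism given by $\rho(xt^k)=\sum_j(z_j-w)^{-k}x^{(j)}$.

\begin{thm}\label{t-G}
{\sf (i)} If $\q$ is quadratic, then every $\cH_k$ belongs to $\gZ$. \\
{\sf (ii)} If $\q=\g$ is semisimple and $p,l$ are coprime, then $\gZ=\gr\ec(\vec z)$.
\end{thm}
\begin{proof}
{\sf (i)} For $F=\sum x_i^2\in\cz(\q)$, the residue of $F_{\vec z}(u)$ at $z_k$ is $2\cH_k$. It lies in
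$V_F\subset\gZ$ by \eqref{e-Lax} and \eqref{e-span}.

{\sf (ii)} On symmetric algebras, $\rho$ takes $F_i[t/(1-ut)]$ to the Taylor series of
$(-1)^{d_i}(F_i)_{\vec z}(w+u)$. Its coefficients span $V_{F_i}$ by \eqref{e-Lax} and \eqref{e-span}. Thus
$\gZ=\rho(\gr\mathfrak z)\subset\gr\ec(\vec z)$. The last algebra is Poisson-commutative and consists of
$\g$-invariants, so Theorem~\ref{t-free}{\sf (ii)} forces equality.
\end{proof}

\subsection{Closing remarks}

\begin{Rem}
{\sf (i)} Let $\q$ be quadratic and satisfy the hypotheses of Theorem~\ref{t-trdeg}. The complete
integrability of its Gaudin model now follows as in \cite{Y}. By \cite{Bo}, there is a Poisson-commutative
$\ca\subset\gS(\q{\cdot}1)$ with $\trdeg\ca=\bb(\q)$. The algebra generated by $\gZ$ and $\ca$ is
Poisson-commutative and contains the $\cH_k$. Its transcendence degree is $n\bb(\q)$ by \eqref{e-iso},
applied to $D=\dif_\xi\gZ$ and $\mathfrak a=\dif_\xi\ca$.

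{\sf (ii)} The paper \cite{Y} also studies the centralisers of quadratic elements and the limit of
$\mathfrak z$ inside the enveloping algebra. We neither use nor reprove those results.
\end{Rem}

\end{document}
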